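\documentclass[11pt]{amsart}
\usepackage{a4wide,amssymb}
\numberwithin{equation}{section}
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\newtheorem{propA}[thmA]{Proposition}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\OO}{\mathcal{O}}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\disc}{disc}

\begin{document}

\title{Automorphisms and uniformization of fake quadrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A fake quadric is a minimal complex surface of general type with the Betti numbers of $\PP^1\times\PP^1$. Recent examples show that its universal cover need not be the bidisk. We prove that enough symmetry forces it to be the bidisk. It suffices that a non-cyclic group of order greater than $12$ acts with isolated fixed points and trivially on rational cohomology. On a fake quadric which is not a bidisk quotient, every group acting in this way has order at most $24$, and the non-cyclic ones belong to a list of five.
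\end{abstract}

\maketitle

\section{Introduction}

By a \emph{fake quadric} we mean a minimal complex surface $X$ of general type with $p_g=q=0$ and $K^2=8$. We call $X$ a \emph{bidisk quotient} if its universal cover is $\HH\times\HH$, the square of the upper half plane. Bidisk quotients are either isogenous to a product of curves, and then classified \cite{BCG}, or quaternionic, and then arithmetic \cite{Shavel,LSV}.

A fake projective plane is always a ball quotient, by Yau's theorem \cite{Yau}. This is what allows one to identify a surface built geometrically, for instance from one of the quotients found by Keum \cite{Keum}, with an arithmetic surface. Whether every fake quadric is a bidisk quotient was a long-standing question. In 2026 Szab\'o \cite{Sz1} found one that is not. Borisov and Rito \cite{BR} and Szab\'o \cite{Sz2} then found fake quadrics with finite fundamental group.

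The last two examples are built from quotients by groups acting with isolated fixed points, following D\v{z}ambi\'c and Roulleau \cite{DR}. These authors showed that the automorphisms of a quaternionic fake quadric have isolated fixed points. They realized the dihedral groups $\DD_n$ of order $2n$ for $n=2,4,6,8,10$, and they conjectured the bound $24$ for the number of factor-preserving automorphisms. Conversely, from certain singular surfaces they recovered covers with $c_1^2=2c_2=8$, whose universal cover they did not determine.

Our purpose is to show that such an action, if it is large enough, does determine the universal cover. Call a group $G$ of automorphisms of $X$ \emph{admissible} if it acts trivially on $H^2(X,\QQ)$ and each element $g\neq1$ has finitely many fixed points. Since $b_2=2$ and $K$ is invariant, any group acting with isolated fixed points has an admissible subgroup of index at most $2$. In the quaternionic case this is the factor-preserving subgroup.

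Our main result is:

\begin{thmA}\label{A}
Let $G$ be a non-cyclic admissible group of automorphisms of a fake quadric $X$. Suppose that $|G|>12$, or that $G\cong\DD_6$, or that $X/G$ is rational. Then the universal cover of $X$ is $\HH\times\HH$.
\end{thmA}

In particular, admissible actions of the groups $\DD_6$, $\DD_8$, $\DD_{10}$ of \cite{DR} exist only on bidisk quotients. Some condition on the size of $G$ is necessary, since $\DD_2=(\ZZ/2\ZZ)^2$ acts admissibly on the surface of \cite{Sz2}. Theorem \ref{A} comes from the following more precise statement, which includes the bound $24$ for all fake quadrics that are not bidisk quotients.

\begin{thmA}\label{B}
Let $X$ be a fake quadric which is not a bidisk quotient, and let $G$ be an admissible group. Then either $G$ is cyclic of order at most $24$, or $G$ and the minimal resolution $Z$ of $X/G$ are as follows:
\begin{center}
\begin{tabular}{|c|c|c|c|}
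\hline
$G$ & $c_1^2(Z)$ & $c_2(Z)$ & Singularities of $X/G$\\
\hline\hline
$\DD_2$ & $2$ & $10$ & $6A_1$\\ \hline
$\DD_3$ & $1$ & $11$ & $4A_1+A_{3,1}+A_2$\\ \hline
$\DD_4$ & $0$ & $12$ & $4A_1+A_{4,1}+A_3$\\ \hline
$\DD_5$ & $0$ & $12$ & $4A_1+2A_{5,2}$\\ \hline
$\mathfrak A_4$ & $0$ & $12$ & $2A_1+2A_{3,1}+2A_2$\\ \hline
\end{tabular}
\end{center}
Here $A_{n,q}$ is the cyclic quotient singularity $\frac1n(1,q)$ and $\mathfrak A_4$ is the alternating group.
\end{thmA}

The proof starts from an alternative that holds for every non-cyclic group:

\begin{propA}\label{C}
A fake quadric with a non-cyclic admissible group is a bidisk quotient or satisfies $H^0(X,S^2\Omega_X)\neq0$. In particular, the fake quadric of \cite{Sz2}, whose fundamental group has order $875$, carries a non-zero symmetric differential of degree $2$.
\end{propA}

It is known that the bidisk is detected by a section of $V=S^2\Omega_X(-K)$, see Catanese and Franciosi \cite{CF}. Riemann--Roch does not provide such a section, because $\chi(V)=-5$. We observe that the \emph{invariant} part of $\chi(V)$ equals $+1$ for the non-cyclic groups in question. So if $V$ has no section, there is an invariant symmetric differential. Invariance makes it vanish at fixed points, and for large groups this contradicts an inequality obtained by the method of Miyaoka \cite{Mi77}.

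We do not settle Hirzebruch's question whether a fake quadric can be simply connected. We also do not know whether the last four lines of the table occur, and we do not treat automorphisms that fix a curve.

Section 2 contains the facts on curves and symmetric differentials that involve no group. Section 3 describes the admissible groups. In Section 4 we study invariant curves and bound the cyclic groups. Section 5 produces the invariant differential, and Section 6 shows that it cannot exist outside the table.

\section{Generalities on fake quadrics}

Let $X$ be a fake quadric, so that $c_2=4$ and $\chi(\OO_X)=1$. By \cite{Mi84} the number of disjoint $(-2)$-curves is at most $\frac29(3c_2-K^2)<1$, hence $K$ is ample. The \emph{degree} of a divisor $D$ is $KD$. The intersection form is unimodular of signature $(1,1)$, so
\begin{equation}\label{hodge}
(KD)^2-8D^2\ \text{ is the square of an integer.}
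\end{equation}
In particular $D^2\le (KD)^2/8$. The first lemma is standard.

\begin{lem}\label{stable}
If $X$ is not a bidisk quotient, every line bundle with a non-zero map to $S^2\Omega_X$ has degree less than $8$.
\end{lem}

\begin{proof}
The surface has a K\"ahler--Einstein metric of negative scalar curvature \cite{Yau}. The restricted holonomy group is a connected subgroup of $U(2)$, so it is abelian or contains $SU(2)$. In the first case, de Rham's theorem writes the universal cover as a product of two complete curves of constant negative curvature. In the second case $S^2\Omega_X$ has no proper parallel subbundle. A Hermite--Einstein bundle is a direct sum of parallel stable subbundles \cite[V.8]{Kob}. Hence $S^2\Omega_X$ is stable, and its slope is $K^2=8$.
\end{proof}

\begin{lem}\label{rat}
If $C\subset X$ is an irreducible curve of geometric genus $0$, then $KC=1$, $C^2=-1$, and $C$ has a node.
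\end{lem}

\begin{proof}
Put $k=KC\ge1$. Miyaoka's inequality \cite[Theorem 1.3]{Mi08} states, for genus $0$ and $0\le\alpha\le1$, that
\[
\tfrac12\alpha^2(C^2+3k+6)-2\alpha(k+3)+3c_2-K^2\ge0 .
\]
For $\alpha=4/(k+3)$ it reads $2C^2\ge k^2-3$. Since $C^2\le k^2/8$ and $C^2\equiv k \pmod 2$, we get $k=1$ and $C^2=-1$. So $C$ has arithmetic genus $1$.

Suppose $C$ has a cusp. Three blow-ups give a surface $X'$ on which the reduced preimage $D$ of $C$ is a tree of rational curves with squares $-7,-3,-2,-1$. Then $(K_{X'}+D)^2=8$ and $e(X'\setminus D)=2$. This violates the logarithmic inequality $(K_{X'}+D)^2\le3e(X'\setminus D)$ of \cite{Mi84}.
\end{proof}

Now let $0\ne s\in H^0(X,S^2\Omega_X)$. Locally we write
\[
s=b\,(f\,dx^2+2g\,dx\,dy+h\,dy^2),
\]
where $f,g,h$ have no common factor. The functions $b$ define a divisor $B\ge0$, and $(f,g,h)$ define an ideal $I$ of finite colength. Choose a composition of point blow-ups $\nu:X'\to X$ such that $I\OO_{X'}=\OO(-\sum m_jE_j)$, the $E_j$ being the total transforms of the exceptional curves. At a point outside $B$, the first multiplicity $m_j$ is the order of vanishing of $s$.

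\begin{prop}\label{ineq}
We have $\sum m_j^2\le 16-2KB+B^2$.
\end{prop}

\begin{proof}
Put $A=\nu^*B+\sum m_jE_j$. Then $s$ is a nowhere vanishing section of $\nu^*S^2\Omega_X(-A)$. Its isotropic directions form a surface which is finite over $X'$. Let $Y$ be a resolution of one of its components, of degree $d$ over $X'$. We keep the letters $K$ and $A$ for the pull-backs to $Y$, and we write $\mathcal E$ for the pull-back of $\Omega_X$.

The annihilator of the tautological isotropic line is a line subbundle $L_1\subset\mathcal E$, and $s$ is a nowhere vanishing section of $L_1\otimes\mathcal E(-A)$. Thus $L_2=A-L_1$ is also a line subbundle of $\mathcal E$. For $i=1,2$ we have $L_i(K-L_i)=c_2(\mathcal E)=4d$, that is, $(K-2L_i)^2=-8d$. Put $M=L_1-L_2$. Adding the two equalities gives
\[
(K-A)^2+M^2=-8d .
\]
If $M^2>0$, then $M$ or $-M$ is big. So $2L_1=A+M$ or $2L_2=A-M$ is big. But $L_i$ is a subsheaf of $\Omega_Y$, and $\Omega_Y$ contains no big line bundle by Bogomolov's lemma \cite[VII.4]{BHPV}. Therefore $M^2\le0$, and on $X$ we obtain $(K-B)^2-\sum m_j^2\ge-8$.
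\end{proof}

The \emph{discriminant} $\disc s=b^2(g^2-fh)(dx\wedge dy)^2$ is a section of $2K$.

\begin{lem}\label{disc}
Suppose $\disc s=0$. Then $B^2\le0$. If moreover $B=0$, then locally $s=(d\varphi)^2$ for a holomorphic function $\varphi$.
\end{lem}

\begin{proof}
By unique factorization we have locally $s=b\,\theta^2$, where $\theta$ is a $1$-form with isolated zeros. These forms generate a line bundle $L\subset\Omega_X$ with $2L=B$. As $L$ is not big, $B^2\le0$. If $B=0$ we take $b=1$, and $\theta$ is determined up to sign. It is then a global holomorphic form on an \'etale double cover of $X$, hence closed.
\end{proof}

\section{Generalities on admissible groups}

We use the holomorphic Lefschetz formula \cite{AB}: if $g$ has finite order and isolated fixed points, and acts on a vector bundle $\mathcal F$, then
\begin{equation}\label{lef}
\sum_i(-1)^i\Tr\big(g\,|\,H^i(X,\mathcal F)\big)=\sum_{p\in\Fix g}\frac{\Tr(g\,|\,\mathcal F_p)}{\det(1-g\,|\,\Omega_{X,p})}.
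\end{equation}
For $\mathcal F=\OO_X$ the left side is $1$. An involution with isolated fixed points therefore has four of them, and is admissible by the topological Lefschetz formula.

From now on $G$ is admissible. By the topological Lefschetz formula, every $g\neq1$ has exactly four fixed points. So all non-trivial powers of $g$ have the same fixed points.

\begin{lem}\label{cyclic}
The stabilizer $G_p$ of a point is cyclic.
\end{lem}

\begin{proof}
The group $G_p$ acts freely on $T_pX\setminus\{0\}$, so its abelian subgroups are cyclic. Suppose it is not abelian. Then $T_pX$ is an irreducible representation, so $|G_p|$ is even, and $G_p$ has a unique involution $z$. For $h\in G_p$ the group $\langle h,z\rangle$ is cyclic. Hence $G_p$ fixes the four points of $\Fix z$.

A non-trivial commutator has eigenvalues $\lambda_i,\lambda_i^{-1}$ at these points, and \eqref{lef} gives $\sum_{i=1}^4|1-\lambda_i|^{-2}=1$. Thus every $\lambda_i$ is $-1$, and the commutator is $z$. Suitable odd powers of two non-commuting elements then generate a non-abelian $2$-group with one involution. Such a group contains the quaternion group of order $8$. An element of order $4$ in the latter has eigenvalues $\pm\sqrt{-1}$ at all four points, and \eqref{lef} becomes $1=2$.
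\end{proof}

By a \emph{stabilizer} we now mean a non-trivial group $G_p$. A stabilizer $H$ has four fixed points and is the full stabilizer of each. Two distinct stabilizers meet trivially, and every $g\ne1$ lies in one. Let $N(H)$ be the normalizer. The group $N(H)/H$ acts freely on $\Fix H$, so its order $i_H$ is $1$, $2$ or $4$. An element of $N(H)\setminus H$ has the same order as its class modulo $H$. In particular a subgroup containing $H$ with index $2$ is dihedral.

The next lemma is the usual determinant condition for surfaces with quotient singularities, compare \cite{HK}.

\begin{lem}\label{square}
The product of the orders of the local groups at the singular points of $X/G$ is a square.
\end{lem}

\begin{proof}
Up to sign, this product is the determinant of the lattice of exceptional curves in the minimal resolution $Z$. Its orthogonal complement in $H^2(Z,\QQ)$ is $H^2(X,\QQ)$ with the form scaled by $1/|G|$. This space has rank $2$, so its determinant is $-1$ modulo squares. The claim follows since $H^2(Z,\ZZ)$ is unimodular.
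\end{proof}

We say that $G$ has \emph{type} $(n_1,\dots,n_r)$ if this is the list of the orders of the stabilizers $H$, taken up to conjugacy, with $|H|$ written $2/i_H$ times. This requires $i_H\le2$ for all $H$. The group $\DD_n$ has type $(2,2,n)$. For related results on topological actions on $S^2\times S^2$, see McCooey \cite{McC}.

\begin{prop}\label{types}
A non-cyclic admissible group $G$ satisfies one of the following:
\begin{enumerate}
\item[a)] $G$ contains $\DD_n$ for some $n\ge9$;
\item[b)] $G$ is dihedral, or $G\cong\mathfrak A_4$;
\item[c)] $G$ has type $(2,3,4)$ and order $24$, or type $(2,3,5)$ and order $60$.
\end{enumerate}
\end{prop}

\begin{proof}
Suppose first that some stabilizer $H$, of order $n$, has $i_H=4$. Put $N=N(H)$.

If $N/H\cong(\ZZ/2\ZZ)^2$, every element of $N\setminus H$ is an involution inverting $H$. This forces $n=2$ and $N\cong(\ZZ/2\ZZ)^3$. Then $X/N$ has seven nodes, against Lemma \ref{square}. (This group is also discussed in \cite{DR}, after a remark of Reid.)

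If $N/H$ is cyclic, generated by $u$, then $\langle H,u^2\rangle\cong\DD_n$ and $-1$ is a square modulo $n$. So either a) holds or $n\in\{2,5\}$. For $n=2$ we have $N\cong\ZZ/2\ZZ\times\ZZ/4\ZZ$. Its two cyclic subgroups of order $4$ share an involution, so they lie in one stabilizer, against Lemma \ref{cyclic}. For $n=5$, $N$ is the Frobenius group of order $20$. The local groups of $X/N$ then have orders $5,4,4,4,4$, against Lemma \ref{square}.

Otherwise $G$ has a type, and counting its elements gives Klein's equation
\begin{equation}\label{klein}
\sum_j\Big(1-\frac1{n_j}\Big)=2-\frac2{|G|}.
\end{equation}
As $G$ is not cyclic, the solutions are $(2,2,n)$, $(2,3,3)$, $(2,3,4)$, $(2,3,5)$, with $|G|=2n,12,24,60$. In the first case $G$ contains a stabilizer with index $2$. In the second it has eight elements of order $3$, so it is $\mathfrak A_4$.
\end{proof}

Let $t\in G$ have order $n$, and let $\zeta=e^{2\pi\sqrt{-1}/n}$. A fixed point has \emph{weights} $(\alpha,\beta)$ if $t^*x=\zeta^\alpha x$ and $t^*y=\zeta^\beta y$ in suitable local coordinates. The weights are units modulo $n$. We call the point \emph{scalar} if $\alpha=\beta$.

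\begin{lem}\label{weights}
Suppose that $n=2$, or that an element $a\in G$ inverts $t$. Then the weights at the four fixed points of $t$ are of the form $(\pm\alpha,\pm\beta)$.
\end{lem}

\begin{proof}
Let $n>2$. By Lemma \ref{cyclic} the element $a$ moves every fixed point of $t$. The weights are therefore $\pm(\alpha,\beta)$ and $\pm(\gamma,\delta)$. Apply \eqref{lef} to $\OO_X$ and to the powers of $t$, and clear denominators. We find
\[
(1+\xi^{\alpha+\beta})(1+\xi^{\gamma+\delta})=(\xi^\alpha+\xi^\beta)(\xi^\gamma+\xi^\delta)
\]
for all $n$-th roots of unity $\xi\ne1$. This also holds for $\xi=1$. So the multisets
\[
\{0,\ \alpha+\beta,\ \gamma+\delta,\ \alpha+\beta+\gamma+\delta\},\qquad\{\alpha+\gamma,\ \alpha+\delta,\ \beta+\gamma,\ \beta+\delta\}
\]
agree modulo $n$. After exchanging coordinates, $\gamma=-\alpha$. What remains is $\{\alpha+\beta,\delta-\alpha\}=\{\alpha+\delta,\beta-\alpha\}$. As $2\alpha\neq0$, we get $\delta=\beta$.
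\end{proof}

Changing the generator $t$, we normalize the weights to $(\pm1,\pm q)$. The residue $q$ is determined up to sign and inversion.

\section{Invariant curves and cyclic automorphism groups}

In this section $t\in G$ has order $n\ge2$ and $F=\Fix t$.

\begin{lem}\label{degree}
Let $D$ be a reduced $t$-invariant curve, with normalization $\tilde D$.
\begin{enumerate}
\item[a)] If $n=2$, then $KD$ is even.
\item[b)] Suppose that each point of $\tilde D$ is fixed by $t$ or has a free orbit. This holds if $n$ is prime, if $D$ is smooth, or if $D\cap F=\emptyset$. Then
\[
KD\equiv-\sum_x\frac{\alpha_x+\beta_x}{w_x}\pmod n .
\]
Here $x$ runs over the fixed points in $\tilde D$, $w_x$ is the weight of a local coordinate at $x$, and $(\alpha_x,\beta_x)$ are the weights at its image in $X$.
\item[c)] The surface $X$ contains no curve of geometric genus $0$.
\end{enumerate}
\end{lem}

In b), a smooth fixed branch at a scalar point contributes $-2$, and a branch at a point with $\alpha+\beta=0$ contributes $0$.

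\begin{proof}
a) The involution acts trivially on the fibres of $\OO(2D)$ over $F$. By \eqref{lef} its trace on the Euler characteristic is $1$. So $\chi(\OO(2D))=1+2D^2-KD$ is odd.

b) The action on $\tilde D$ is generically free, so $K|_{\tilde D}$ has an invariant rational section which is non-zero on each component. Its order $k$ at $x$ satisfies $kw_x+\alpha_x+\beta_x\equiv0$. The other zeros and poles come in orbits of length $n$.

c) Such a curve $C$ is described by Lemma \ref{rat}. It is invariant, because $C^2<0$ and $G$ acts trivially on $H^2$. We may assume that $n$ is prime, and $n$ is odd by a). Then the two fixed points in $\tilde C\cong\PP^1$ are the two branches of the node, and they have opposite weights. By b), $n$ divides $KC=1$, which is absurd.
\end{proof}

For $D$ as above, let $D^\circ$ be the complement in $\tilde D$ of the points over $F$. The group $\langle t\rangle$ acts freely on $D^\circ$. Let $Q$ be the quotient, a possibly disconnected punctured curve, and put $\Theta(D)=-e(D^\circ)$. Let $\mu_p$ be the Milnor number of $D$ at $p$, and let $\delta'$ be the sum of the delta invariants of $D$ outside $F$. Adjunction, together with Milnor's formula $\mu=2\delta-r+1$ for a germ with $r$ branches, gives
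\begin{equation}\label{theta}
\Theta(D)=-n\,e(Q)=KD+D^2+\sum_{p\in D\cap F}(1-\mu_p)-2\delta'\ \le\ KD+D^2+4 .
\end{equation}

\begin{lem}\label{curve}
Every component of $Q$ has $e\le0$, and $e<0$ if it is punctured. Moreover $\Theta(D)\ge2n$ in each of the following cases:
\begin{enumerate}
\item[a)] $D$ contains $F$;
\item[b)] $D$ meets $F$ and is invariant under a subgroup $\langle t,a\rangle\cong\DD_n$ of $G$.
\end{enumerate}
\end{lem}

\begin{proof}
The first assertion follows from Lemma \ref{degree} c). In case a), $Q$ has at least four punctures. Whether they lie on one component or on several, $e(Q)\le-2$. In case b), the involution $a$ acts freely on $F$, hence on the punctures. So $e(Q)$ is even and negative.
\end{proof}

\begin{prop}\label{order}
An element of an admissible group has order at most $24$.
\end{prop}

\begin{proof}
We have $h^0(2K)=9$. The sections which vanish on $F$, and to order $2$ at two chosen points of $F$, form a non-zero $t$-stable subspace. Let $\Delta$ be the divisor of an eigenvector in this subspace, and let $D=\Delta_{\rm red}$. By Lemma \ref{curve}, $2n\le\Theta(D)$. If $D\neq\Delta$, then $KD\le15$ and $D^2\le28$, so $\Theta(D)\le47$. If $D=\Delta$, then $\Theta(D)\le48+2$. It remains to exclude $n=25$.

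In that case equality holds. So $D=\Delta$ has two nodes in $F$ and no other singularity, and $e(Q)=-2$. As $n$ is odd, the six branches of $D$ at $F$ are fixed, and $Q$ has six punctures. Hence $Q$ has two punctured components. We can write $D=D_1+D_2$ with both $D_i$ invariant and meeting $F$, and with $k=KD_1\le8$. Then
\[
2k=D_1^2+D_1D_2\le k^2/8+2\le k+2 .
\]
So $k\le2$ and $\Theta(D_1)\le6$. But $\Theta(D_1)$ is a positive multiple of $25$.
\end{proof}

\section{Fake quadrics with non-cyclic automorphism groups}

\begin{prop}\label{exist}
Let $G$ be admissible and either dihedral or of type $(2,3,4)$ or $(2,3,5)$. If $X$ is not a bidisk quotient, then $S^2\Omega_X$ has a non-zero $G$-invariant section.
\end{prop}

\begin{proof}
Let $V=S^2\Omega_X(-K)$, and let $\Lambda(g)$ be the trace of $g$ on $\sum(-1)^iH^i(X,V)$. By Riemann--Roch,
\[
\Lambda(1)=3\chi(\OO_X)+K^2-4c_2=-5 .
\]
Lemma \ref{weights} applies to a generator of every stabilizer $H$. So an element $g\ne1$ of $H$ has eigenvalues $(u^{\pm1},v^{\pm1})$ at its fixed points, where $u$ and $v$ are the values at $g$ of two faithful characters of $H$. Put
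\[
f_k(u)=\frac{u^k}{1-u}+\frac{u^{-k}}{1-u^{-1}} .
\]
Then $f_0=1$, $f_1=-1$ and $f_{-1}=-f_2=u^{-1}+1+u$. Formula \eqref{lef} gives
\[
\Lambda(g)=f_0(u)f_0(v)+f_1(u)f_{-1}(v)+f_{-1}(u)f_1(v)=-1-u-u^{-1}-v-v^{-1}.
\]
The last expression is also correct for $g=1$. Its sum over $H$ is $-|H|$, so its sum over $H\setminus\{1\}$ is $5-|H|$.

By \eqref{klein}, the number of stabilizers is $\sum_j|G|/(2n_j)=|G|/2+1$. Also $\sum_H(|H|-1)=|G|-1$. Hence
\[
\sum_{g\in G}\Lambda(g)=-5+4\Big(\frac{|G|}2+1\Big)-(|G|-1)=|G| .
\]
In other words $\sum(-1)^i\dim H^i(X,V)^G=1$. Lemma \ref{stable} gives $H^0(X,V)=0$, so $H^2(X,V)^G\ne0$. The bundle $V$ is naturally self-dual. By Serre duality, $H^2(X,V)$ is dual to $H^0(X,S^2\Omega_X)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{C}]
Each group in Proposition \ref{types} contains some $\DD_n$ with $n\ge2$, to which Proposition \ref{exist} applies. The surface of \cite[Theorem 1.1]{Sz2} is a $(\ZZ/4\ZZ\times\ZZ/2\ZZ)$-cover of a singular Godeaux surface, branched only at the singular points. The three covering involutions therefore generate an admissible $\DD_2$.
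\end{proof}

\section{Computations at the fixed points}

We assume that $X$ is not a bidisk quotient and that $G$ is as in Proposition \ref{exist}. Let $s\ne0$ be an invariant section of $S^2\Omega_X$, with $B$ and $m_j$ as in Section 2. The divisor $B$ is invariant, and $KB<8$ by Lemma \ref{stable}. Proposition \ref{ineq} and \eqref{hodge} give
\begin{equation}\label{16}
\sum m_j^2\le16-2KB+B^2\le16 .
\end{equation}
If $D$ is a non-zero reduced $G$-invariant curve of degree less than $8$, then Lemma \ref{degree} a) and \eqref{hodge} show that
\begin{equation}\label{small}
KD\in\{2,4,6\},\quad\text{and}\quad KD+D^2\le6\ \text{ unless }\ (KD,D^2)=(6,4).
\end{equation}

At a fixed point of $t\in G$, a term $x^iy^j\,dx^k\,dy^{2-k}$ is $t$-invariant exactly when the monomial $x^{i+k}y^{j+2-k}$ is. Let $\ell$ be the least degree of a non-constant invariant monomial. Then $s$ vanishes to order at least $\ell-2$. At a scalar point, $\ell$ is the order of $t$.

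\subsection{The groups of order 24 and 60}

\begin{prop}\label{poly}
The group $G$ is not of type $(2,3,4)$ or $(2,3,5)$.
\end{prop}

\begin{proof}
Suppose it is, and let $D=B_{\rm red}$. Every orbit has at least six points. If $D$ were singular, we would have $-e(\tilde D)\le10-12<0$, against Lemma \ref{degree} c). So $D$ is smooth or empty.

An element of order $n=3$ or $4$ has weights $\pm(1,1)$ and $\pm(1,-1)$. Its two scalar points are exchanged by the normalizer. By Lemma \ref{degree} b), $KD\equiv-4\pmod n$ if $D$ contains them, and $KD\equiv0\pmod n$ otherwise.

Let $|G|=24$. Then $KD\equiv0\pmod4$ and $KD\not\equiv1\pmod3$, so $B=0$. The three stabilizers of order $4$ have six scalar points, where $s$ vanishes to order at least $2$. Thus $\sum m_j^2\ge24$, contradicting \eqref{16}.

Let $|G|=60$. The ten stabilizers of order $3$ have twenty scalar points, and $s$ vanishes at each. By \eqref{16}, one of them lies on $D$. So $KD=2$, and $-e(D)=KD+D^2$ is $0$ or $2$. An element of order $5$ has $0$, $2$ or $4$ fixed points on $D$, and this number is congruent to $e(D)$ modulo $5$. Hence $e(D)=0$ and $D^2=-2$. This contradicts \eqref{hodge}.
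\end{proof}

\subsection{Dihedral groups}

Now let $G=\langle t,a\rangle\cong\DD_n$, where $t$ has order $n$ and weights $(\pm1,\pm q)$ on $F=\Fix t$.

\begin{lem}\label{Bzero}
If $n\ge7$, then $B=0$. If $n=6$, or if $n=5$ and $q=1$, then $B$ does not contain the scalar points of $t$.
\end{lem}

\begin{proof}
We begin with a remark. Suppose $(KB,B^2)=(6,4)$. By Lemma \ref{disc}, $\disc s\neq0$. Its divisor is $2B+R$, where $R$ is effective, invariant and of degree $4$. Moreover $R$ contains every point at which the order of $s$ exceeds the multiplicity of $B$.

Below, $D$ denotes any non-zero reduced invariant curve of degree less than $8$.

\emph{Case $n\ge8$.} We have $\Theta(D)\le14$, so $D$ misses $F$ by Lemma \ref{curve}. Then $n$ divides $KD$, which is impossible. So $B=0$.

\emph{Case $n=7$.} As $7$ does not divide $KD$, the curve $D$ meets $F$. Then $\Theta(D)\ge14$ forces $(KD,D^2)=(6,4)$. In particular,
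\begin{equation}\label{seven}
\text{every non-zero invariant effective divisor has degree at least }6 .
\end{equation}
If $B\ne0$, then $B$ is reduced and the divisor $R$ contradicts \eqref{seven}.

\emph{Case $n=6$.} Here $q=1$. If $D$ contains the scalar points, then $\Theta(D)\ge12$. This forces $(KD,D^2)=(6,4)$ and $\mu_p\le1$ at these points. So if $B$ contains them, it is reduced and has multiplicity at most $2$ there, while $s$ has order at least $4$. Then $R$ contains the scalar points and has degree $4$, a contradiction.

\emph{Case $n=5$, $q=1$.} Let $D$ contain the scalar points, so that $\Theta(D)\ge10$. Suppose $D$ is singular there. Then $(KD,D^2)=(6,4)$ and $\mu_p\le2$. An ordinary cusp is not invariant under a scalar of order $5$, so these points are nodes. Lemma \ref{degree} b) gives $6\equiv-8\pmod5$, which is false. Hence $D$ is smooth there, $KD\equiv-4\pmod 5$, and $KD=6$.

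If $B$ contains the scalar points, it is therefore reduced of degree $6$ and smooth at them. As $s$ has order at least $3$, two of the $m_j$ are at least $2$. Now \eqref{16} gives $B^2=4$. Again $R$ contains the scalar points and has degree $4$, a contradiction.
\end{proof}

\begin{prop}\label{dihedral}
We have $n\le4$, or $n=5$ and $q=2$.
\end{prop}

\begin{proof}
Suppose not. If $q=1$, then $s$ has order at least $n-2\ge3$ at two points outside $B$, contradicting \eqref{16}. We are left with $n\ge9$, $(n,q)=(8,3)$ and $(n,q)=(7,2)$. In these cases $B=0$.

\emph{Case $n\ge9$.} By \eqref{16}, $s$ has order at most $2$ at each point of $F$. So there are non-constant invariant monomials of degree at most $4$, say $x^iy^j$ for the weights $(1,q)$ and $x^{i'}y^{j'}$ for the weights $(1,-q)$. All four exponents are positive, and $n$ divides $ij'+i'j$. This number is at most $8$ unless the monomials are $x^3y$ and $xy^3$.

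Thus $n=10$, and at each point of $F$ the only non-constant invariant monomial of degree at most $4$ is $x^3y$, up to exchanging the coordinates. So
\[
s=c\,xy\,dx^2+c'x^2\,dx\,dy+\text{terms of order at least }3 .
\]
The quadratic coefficients share the factor $x$. Hence $I$ has an infinitely near base point, and each point of $F$ contributes at least $2^2+1$ to $\sum m_j^2$. The total is at least $20$, contradicting \eqref{16}.

In the two remaining cases we first show that $\disc s\ne0$. Otherwise Lemma \ref{disc} gives $s=(d\varphi)^2$ near a point $p\in F$, with $\varphi(p)=0$. Then $t^*\varphi=\pm\varphi$, so $\varphi$ is invariant under $t^2$. Take $p$ with weights $(1,-3)$ if $n=8$, and with weights $(1,2)$ if $n=7$. The non-constant $t^2$-invariant monomials have degree at least $4$. So $s$ has order at least $6$ at $p$, contradicting \eqref{16}.

\emph{Case $(n,q)=(8,3)$.} By \eqref{lef} and Kodaira vanishing, the character of $\langle t\rangle$ on $H^0(2K)$ is
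\[
f_2(u)f_2(u^3)=(u^{-1}+1+u)(u^{-3}+1+u^3).
\]
The invariant subspace is a line, so it is spanned by $\disc s$. Let $p$ be the point with weights $(1,3)$. There $t$ acts trivially on the fibre of $2K$, so all non-invariant eigenvectors vanish at $p$. Since $s$ vanishes at $p$, so does $\disc s$. Thus $p$ is a base point of $|2K|$. This contradicts Reider's theorem \cite{Reider} that $|2K|$ is free on a minimal surface of general type with $K^2\ge5$.

\emph{Case $(n,q)=(7,2)$.} Let $\Delta$ be the divisor of $\disc s$. At the two points $p,ap$ with weights $\pm(1,2)$, give $x,y$ the degrees $1,2$. At the two other points $p',ap'$, give them the degrees $3,1$. Give $dx,dy$ the same degrees as $x,y$. Invariant terms have degree divisible by $7$, so $\disc s$ has weighted order at least $14$. A local equation of $\Delta$ therefore has weighted order at least $8$ at $p$ and at least $6$ at $p'$. Recall that a reduced germ of weighted order at least $d$, for degrees $w_1,w_2$, has $\mu\ge(d/w_1-1)(d/w_2-1)$.

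If $\Delta$ is reduced, we get $\mu_p\ge21$ and $\mu_{p'}\ge5$. Then $\Theta(\Delta)\le48-40-8=0$, against Lemma \ref{curve}.

So $\Delta=\Delta_1+2D$ with $\Delta_1$ reduced and $D\neq0$. Both are invariant of even degree, and $K\Delta=16$. By \eqref{seven}, $\Delta_1=0$ and $D$ is reduced. Thus $D$ is numerically equivalent to $K$, contains $F$, and has $\mu_p\ge3$. We obtain
\[
14\le\Theta(D)\le16-4+2 .
\]
Equality shows that $D$ has tacnodes at $p$ and $ap$ and no other singularity, and that $e(Q)=-2$.

The six branches at $F$ are fixed by $t$. So $Q$ has exactly two punctured components, each with $e=-1$. It has no other component, because $D$ is connected and smooth outside $F$. Each component has an odd number of punctures, so $a$ exchanges the two. Therefore $D=D_1+aD_1$. As $a$ acts trivially on $H^2$, we have $D_1\cdot aD_1=K^2/4=2$. But $D_1$ and $aD_1$ can meet only at the two tacnodes, which are exchanged by $a$. So this number is $0$ or $4$, a contradiction.
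\end{proof}

\subsection{Proof of the theorems}

\begin{proof}[Proof of Theorem \ref{B}]
The cyclic case is Proposition \ref{order}. Let $G$ be non-cyclic. Proposition \ref{dihedral} applies to each dihedral subgroup of $G$. Together with Propositions \ref{types} and \ref{poly}, it leaves the groups $\DD_2$, $\DD_3$, $\DD_4$, $\mathfrak A_4$, and $\DD_5$ with $q=2$.

A conjugacy class of stabilizers $H$ gives $4/i_H$ singular points of $X/G$. Lemma \ref{weights} gives their types, except for the elements of order $3$ in $\mathfrak A_4$. For such an element, a scalar point contributes $1/6$ to the real part of \eqref{lef} for $\OO_X$, and any other fixed point contributes $1/3$. So there are two of each.

Finally $p_g(Z)=q(Z)=0$, and $c_2(Z)$ is $4$ plus the number of exceptional curves. Noether's formula gives $c_1^2(Z)=12-c_2(Z)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Suppose $X$ is not a bidisk quotient. Then $G$ appears in the table, so $|G|\le12$ and $G\not\cong\DD_6$. The class $K_Z$ has positive intersection with the nef pull-back of $K_{X/G}$, so $H^0(-K_Z)=0$. Riemann--Roch gives $h^0(2K_Z)\ge1+K_Z^2>0$. Hence $X/G$ is not rational.
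\end{proof}

\end{document}
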